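# Exact node count for the pairing of imbalanced few-fermion gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pairing of a spin-imbalanced Fermi gas is expected to have one node for each excess atom. We prove this for one down-spin atom and any number of up-spin atoms, at every strength of attraction, both on a ring and in a one-dimensional box. On the ring the pair correlator is a Hankel determinant that obeys a Toda identity. In the box the pair amplitude is the imaginary part of a determinant whose phase increases monotonically. For three atoms in a three-dimensional harmonic trap we derive a single nodal plane along the whole p-wave branch. With more down-spin atoms, the rule fails on the ring and in the box at weak attraction unless $N_\downarrow$ divides $N_\uparrow$.

---

A Larkin-Ovchinnikov superfluid accommodates its unpaired fermions by letting the pairing change sign [1]. In one dimension, mean-field theory gives a soliton lattice with one node per excess fermion [2]. Bugnion, Lofthouse, and Conduit proposed that this structure is already present in a handful of trapped atoms [3]. From perturbation theory and exact diagonalization of the pairing of up to seven atoms, they concluded that it has $N_\uparrow-N_\downarrow$ nodes. Their one-dimensional examples contain one down-spin atom and two or three up-spin atoms.

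The same count was later found in Hartree-Fock-Bogoliubov calculations for harmonic and box traps [4]. Oscillating pair correlations are also known from a three-body study [5], from numerical work [6], and from long-distance asymptotics [7]. For a single down-spin atom the ground state was found by McGuire [8] and can be written as a determinant [9]. This has led to exact one-body correlators, density correlators, and quasiparticle residues [10]. To our knowledge, however, the nodes of the pairing have not been counted in an exact ground state at arbitrary coupling and imbalance.

We first put the ground states of the ring and the box in a form suited to this question. Next we show that in each geometry a strict differential inequality prevents nodes from being created or destroyed, which fixes their number at $N_\uparrow-N_\downarrow$. We then examine systems with more down-spin atoms and the three-dimensional trap, and close with a signature in momentum space.

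## Formalism

We set $\hbar=2m=1$ and write $P=N_\uparrow-N_\downarrow\ge1$. Unless stated otherwise, $N_\downarrow=1$ and

$$H=-\sum_{i=1}^{P+1}\partial_{x_i}^2-\partial_y^2-4\kappa\sum_{i=1}^{P+1}\delta(x_i-y),\qquad\kappa>0 .$$

The ring has circumference $2\pi$. Its up-spin atoms form a closed shell, so they are periodic for odd $N_\uparrow$ and antiperiodic for even $N_\uparrow$, with momenta in $\Gamma=\mathbb Z+P/2$. The down-spin atom is periodic. The box is $[0,\pi]$, with orbitals $\phi_l=\sqrt{2/\pi}\,\sin lx$.

Let $|N_\uparrow,N_\downarrow\rangle$ be the ground state and $\Delta(x)=c_\downarrow(x)c_\uparrow(x)$. We study the correlator of Ref. [3] and the number-conserving order parameter,

$$C(x)=\langle\Delta^\dagger(x)\Delta(0)\rangle,\qquad F(x)=\langle N_\uparrow-1,N_\downarrow-1|\Delta(x)|N_\uparrow,N_\downarrow\rangle .$$

Our main result is the following.

*For every $N_\uparrow\ge2$ and every $\kappa>0$, the ring correlator $C$ has exactly $P$ zeros in $(0,2\pi)$, and the box amplitude $F$ has exactly $P$ zeros in $(0,\pi)$. All of these zeros are simple. Moreover, $C'^2-CC''>0$ everywhere on the ring.*

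We use three standard facts.

(i) The ground state is nondegenerate and has one sign in the region $x_1<\dots<x_{P+1}$ [11]. On the ring we add the condition $x_{P+1}<x_1+2\pi$. The closed-shell boundary condition cancels the sign of a cyclic relabeling, so the same argument applies.

(ii) The interaction is infinitesimally form bounded. The levels are therefore continuous in $\kappa$, and so is the normalized ground state in the Sobolev space $H^1$, including at $\kappa=0$ [12]. Its restriction to $x_1=y$ is then continuous in $H^{1/2}$. Hence $F$ varies continuously in $L^2$, while $C$ and $C'$ vary continuously in the uniform norm.

(iii) By (i), the lowest level never touches the next. An eigenvalue that is continuous for $\kappa>0$ and tends to the free ground-state energy as $\kappa\to0$ is therefore the ground-state energy for all $\kappa$.

## Ground state

We start with the ring, where we recast the solution of Refs. [8,9] in momentum space. The Bethe roots are zeros of

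$$b(k)=k\sin\pi(k-P/2)+\kappa\cos\pi(k-P/2).$$

For real $k\ge1/2$ this condition reads $k+\pi^{-1}\arctan(\kappa/k)\in\Gamma$, and the left side is strictly increasing. Each $q\in\Gamma$ with $q>P/2$ thus gives simple zeros $\pm k_q$, with $q-\frac12<k_q<q$. Rouché's theorem on large circles shows that exactly $P+2$ other zeros remain, counted with multiplicity.

Let $p(k)$ be the monic polynomial with these remaining roots. It is real, has parity $(-1)^P$, and does not vanish on $\Gamma$. We can write $p=k^{P+2}-\frac12Ek^P+\cdots$, where $E$ is the sum of the squared roots. The roots are continuous in $\kappa$. As $\kappa\to0$ they tend to $0$ and to the Fermi sea $-P/2,\dots,P/2$.

For $0\le\alpha\le P$ the residues of $\pi k^\alpha\cot[\pi(k-P/2)]/p(k)$ sum to zero. At the roots of $p$ the cotangent may be replaced by $-k/\kappa$, which gives

$$\sum_{q\in\Gamma}\frac{q^\alpha}{p(q)}=\frac\pi\kappa\,\delta_{\alpha P}.\tag{1}$$

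Define the real functions

$$g(t)=i^{-P}\sum_{q\in\Gamma}\frac{e^{iqt}}{p(q)},\qquad D_n(t_1,\dots,t_n)=\det\big[g^{(\alpha)}(t_j)\big]_{0\le\alpha<n,\ 1\le j\le n}.$$

The ground state is $D_{P+1}(x_1-y,\dots,x_{P+1}-y)$. To check this, note that its Fourier coefficient is proportional to $\det[e_0,\dots,e_P]$, with columns $e_\alpha=q_j^\alpha/p(q_j)$. The kinetic energy is $\sum q_j^2+(\sum q_j)^2=2\sum_{i\le j}q_iq_j$. Multiplying a Vandermonde determinant by $\sum_{i\le j}q_iq_j$ raises its last exponent by two. The kinetic energy minus $E$ therefore gives

$$2\det[e_0,\dots,e_{P-1},e_{P+2}-\tfrac12Ee_P]=2\det[e_0,\dots,e_{P-1},1].$$

The interaction replaces each column in turn by the constant $-(2\kappa/\pi)\sum_qq^\alpha/p(q)$. By Eq. (1) the two contributions cancel, and (iii) identifies the ground state.

We now turn to the box, whose Bethe equations were obtained in Ref. [13]. Let $z=k^2$ and $a=\kappa-i\Lambda$ with $0\le\Lambda\le1$. With primes denoting spatial derivatives, put

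$$s(x)=\frac{\sin kx}{k},\qquad u=s'-as,\qquad r=u'-\bar au=(|a|^2-z)s-2\kappa s' .$$

The Bethe roots are zeros of $\beta(z)=r(\pi)$. For real $k\ge2$ they solve

$$\pi k-\arctan\frac{k+\Lambda}{\kappa}-\arctan\frac{k-\Lambda}{\kappa}=\pi l .$$

The left side increases with both $k$ and $\Lambda$. For each integer $l\ge2$ there is thus one simple zero $z_l\in(l^2,(l+1)^2)$. It decreases with $\Lambda$ and tends to $(l+1)^2$ as $\kappa\to0$.

We set aside the $z_l$ with $l>P$. Comparing $\beta$ with $(|a|^2-z)s(\pi)$ by Rouché's theorem shows that $P+2$ zeros remain. They define a real monic polynomial, which we again call $p$, that is continuous in $(\kappa,\Lambda)$. Since $\beta$ is entire of order $1/2$,

$$\beta(z)=c\,p(z)\prod_{l>P}(1-z/z_l),\qquad c\in\mathbb R .\tag{2}$$

At $z=j^2$ we have $\beta=-2\kappa(-1)^j$, and the product has $\max(j-1-P,0)$ negative factors. Also $p(j^2)>0$ for large $j$. With $Q(z)=\prod_{l=1}^P(z-l^2)$ and $Q_z=dQ/dz$, it follows that

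$$p(l^2)>0\quad(l>P),\qquad Q_z(l^2)\,p(l^2)<0\quad(1\le l\le P).\tag{3}$$

Since $\beta(-a^2)=-2\kappa e^{-\pi a}$, Eq. (2) shows that $p(-a^2)$ is nonzero, and that it is real if

$$\pi\Lambda+\sum_{l>P}\arctan\frac{2\kappa\Lambda}{z_l+\kappa^2-\Lambda^2}=\pi .\tag{4}$$

The left side increases strictly from $0$ at $\Lambda=0$ to more than $\pi$ at $\Lambda=1$. This fixes a continuous function $\Lambda(\kappa)\in(0,1)$. As $\kappa\to0$ we have $\Lambda\to1$, and the roots of $p$ tend to $1,1,4,\dots,(P+1)^2$.

These roots may be complex or repeated, so we work modulo $p$ and denote congruence by $\equiv$. Let $\operatorname{Res}$ be the sum of residues at the roots of $p$. A function $h(z)$ that is analytic there defines the column $(\operatorname{Res}[z^jh/p])_{j=0}^{P+1}$. This column vanishes exactly when $h\equiv0$. It is real if $h=h^*$, where $h^*(z)=\overline{h(\bar z)}$. For simple roots, a determinant of such columns is the determinant of the values at the roots divided by their Vandermonde determinant, up to sign.

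Consider

$$\Phi=\det[f(x_1),\dots,f(x_{P+1}),u(y)],\qquad f(t)=u'(t)-[i\Lambda+\kappa\operatorname{sgn}(t-y)]\,u(t).$$

Here $f=-(z+a^2)s$ for $t<y$, and $f=r$ for $t>y$. Away from contact, $\Phi$ solves the free equation with energy equal to the sum of the roots of $p$. It is continuous at $x_i=y$ because the jump of $f$ is proportional to the last column. There $(\partial_{x_i}-\partial_y)\Phi$ jumps by $-4\kappa\Phi$, as the interaction requires.

The walls remain to be checked:

- At $x_i=0$ and $x_i=\pi$, $\Phi$ vanishes because $s(0)=0$ and $r(\pi)\equiv0$.
- At $y=0$ every column is real.
- At $y=\pi$ we have $u(\pi)\equiv-(z+a^2)s(\pi)/2\kappa$. Every column is then a real function times $z+a^2$, so $\Phi$ is a real multiple of $p(-a^2)$. This is real by Eq. (4).

Hence $\operatorname{Im}\Phi$ satisfies all the boundary conditions. We show below that it is nonzero, so by (iii) it is the ground state.

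## Pairing on a ring

Equation (1) says that $g^{(\alpha)}(0)=(\pi/\kappa)\delta_{\alpha P}$. Bringing first one and then a second up-spin atom to the down-spin atom therefore gives

$$\begin{aligned}D_{P+1}(t_1,\dots,t_P,0)&=\frac\pi\kappa D_P(t_1,\dots,t_P),\\ D_P(t_1,\dots,t_{P-1},\epsilon)&=\frac{\pi\epsilon}{\kappa}D_{P-1}(t_1,\dots,t_{P-1})+o(\epsilon).\end{aligned}\tag{5}$$

The overlap of each Slater determinant $D_n$ with its translate is a Hankel determinant,

$$\tau_n(x)=\int\frac{d^nt}{n!(2\pi)^n}D_n(t-x)D_n(t)=\det\left[\sum_{q\in\Gamma}\frac{q^{\alpha+\gamma}e^{iqx}}{p(q)^2}\right]_{\alpha,\gamma=0}^{n-1},\tag{6}$$

with $\tau_0=1$. By Eq. (5), $C$ is a positive multiple of $\tau_P$. Similarly, $\tau_{P+1}$ is proportional to the density matrix of the down-spin atom, and $\tau_{P-1}$ to the correlator of the three-atom operator $c_\downarrow c_\uparrow\partial_xc_\uparrow$.

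Differentiating an entry of Eq. (6) raises the power of $q$ by one and supplies a factor $i$. All the sums that we need converge absolutely. Jacobi's identity for the last two rows and columns of $\tau_{P+1}$ then gives the Toda equation [14],

$$\tau_P'^2-\tau_P\tau_P''=\tau_{P+1}\tau_{P-1}.\tag{7}$$

We now show that the right side is positive. Controlling the zeros of one determinant through its neighbors is an idea familiar from the work of Karlin and Szegő [15]. Here the positivity comes from the ground state.

Let $S_n=\prod_{i<j\le n}\sin[(t_j-t_i)/2]$. By (i), $D_{P+1}S_{P+1}$ has one sign. Set its last two arguments to $\epsilon$ and $0$, divide by $\epsilon^2$, and let $\epsilon\to0$. By Eq. (5), the limit is a nonzero constant times $D_{P-1}S_{P-1}\prod_j\sin^2(t_j/2)$. Hence $D_{P-1}S_{P-1}$ also has one sign.

Since $S_n$ is translation invariant, the integrand of Eq. (6) is nonnegative for $n=P\pm1$. It is also nonzero almost everywhere. Indeed, $p(-i\partial)g=0$ on $(0,2\pi)$, so $g$ is analytic there, and its Fourier series shows that $g,\dots,g^{(P)}$ are linearly independent. Thus $\tau_{P\pm1}>0$, and

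$$C'^2-CC''>0 .\tag{8}$$

Every zero of $C$ is therefore simple. No zero can cross an endpoint, because $C(0)>0$ and $C(2\pi)=(-1)^PC(0)$. At $\kappa=0$ we have $C\propto\sin[(P+1)x/2]/\sin(x/2)$, which has $P$ simple zeros. By (ii) the number of zeros is locally constant on $\kappa\ge0$, so it is always $P$. This proves the result for the ring.

## Pairing in a box

The state $|P,0\rangle$ is the Slater determinant of $\phi_1,\dots,\phi_P$. To find $F$ we set $x_1=y=x$ in $\Phi$ and integrate the other up-spin columns against these orbitals. Integrating by parts on either side of $x$ gives

$$\int_0^\pi\phi_lf\,dt\equiv2\kappa w_l(x),\qquad w_l=\frac{\phi_lu'-\phi_l'u}{l^2-z}.$$

Up to a real normalization, therefore,

$$F(x)=\operatorname{Im}W(x),\qquad W=\det[u,u',w_1,\dots,w_P].\tag{9}$$

Because $w_l'=\phi_lu$, we also have $W'=\det[u,-zu,w_1,\dots,w_P]$. The central step is to prove that

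$$W(x)\ne0\quad\text{and}\quad\operatorname{Im}\frac{W'(x)}{W(x)}>0\qquad(0<x<\pi).\tag{10}$$

Fix $x$. There is a nontrivial linear relation

$$\lambda zu+c_0u+c_1u'+\sum_{l=1}^Pd_lw_l\equiv0 .$$

If $W=0$ we choose it with $\lambda=0$. Otherwise we choose $\lambda=1$, and then $c_1=W'/W$. Multiplying by $Q$ gives $Au+Bu'\equiv0$, where

$$A=Q\left[\lambda z+c_0+\sum_l\frac{d_l\phi_l'}{z-l^2}\right],\qquad B=Q\left[c_1-\sum_l\frac{d_l\phi_l}{z-l^2}\right].$$

These polynomials have degrees at most $P+1$ and $P$. They are not both zero, since $\phi_l$ and $\phi_l'$ never vanish together.

The identity $s'^2+zs^2=1$ gives $u^*u'-uu'^*=2i\Lambda$. The function $v=-(Au^*+Bu'^*)/(2i\Lambda)$ therefore satisfies

$$A\equiv-vu',\qquad B\equiv vu,\qquad AB^*-A^*B\equiv-2i\Lambda\,vv^* .\tag{11}$$

In particular $v\not\equiv0$.

On the $(P+2)$-dimensional space of functions modulo $p$, introduce the nondegenerate Hermitian form

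$$[h_1,h_2]=\operatorname{Res}\frac{h_1^*h_2}{Qp}.$$

At $z=l^2$ with $l\le P$, the pair $(A,B)$ is a complex multiple of the real vector $(\phi_l',-\phi_l)$. Hence $Q$ divides $AB^*-A^*B$. The quotient has degree at most $P+1$, and its coefficient of $z^{P+1}$ is $-2i\lambda\operatorname{Im}c_1$. Equation (11) then gives

$$\Lambda\,[v,v]=\lambda\operatorname{Im}c_1 .\tag{12}$$

It remains to show that $[v,v]>0$. For a polynomial $h$ of degree at most $P$, the residue theorem and Eq. (3) give

$$[h,h]=-\sum_{l=1}^P\frac{|h(l^2)|^2}{Q_z(l^2)\,p(l^2)}\ge0 .$$

The form is nonnegative on a subspace of codimension one, so it has at most one negative direction. It therefore suffices to find a negative vector orthogonal to $v$.

Take $\zeta=Qu^*$. Orthogonality follows from $[\zeta,v]=\operatorname{Res}[B/p]=0$, since $\deg B\le P$. To evaluate $[\zeta,\zeta]$, note that $uu^*=1+sr$. The function $r$ solves $r''=-zr$ with $r(0)=-2\kappa$ and $r(\pi)\equiv0$. Hence

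$$uu^*\equiv1-2\kappa\,\frac{s(x)s(\pi-x)}{s(\pi)}=1-2\kappa\sum_{l\ge1}\frac{\phi_l(x)^2}{l^2-z},$$

where the sum is the Green's function of the empty box. We have $\operatorname{Res}[Q/p]=0$ and $\operatorname{Res}[Q/((l^2-z)p)]=Q(l^2)/p(l^2)$. By Eq. (3),

$$[\zeta,\zeta]=-2\kappa\sum_{l>P}\phi_l(x)^2\,\frac{Q(l^2)}{p(l^2)}<0 .$$

The inequality is strict because consecutive orbitals have no common interior zero.

The form is thus positive definite on the orthogonal complement of $\zeta$, and $[v,v]>0$. Equation (12) now excludes $\lambda=0$ and gives $\operatorname{Im}c_1>0$. This proves Eq. (10), which also shows that $\operatorname{Im}\Phi\ne0$.

We next examine the walls. There $u'$ is a constant multiple of $u$ modulo $p$, so $W=0$. At $x=0$,

$$W'(0)=\det\left[1,\,-z,\,\frac{\phi_1'(0)}{z-1},\dots,\frac{\phi_P'(0)}{z-P^2}\right].$$

This is real. It is nonzero because multiplying its columns by $Q$ gives independent polynomials of degree at most $P+1$. At $x=\pi$ the analogous determinant is multiplied by the product of $u(\pi)$ over the roots of $p$. That product is a nonzero real multiple of $p(-a^2)$, so $W'(\pi)$ is also real and nonzero.

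Consequently $W/\sin x$ never vanishes on $[0,\pi]$, and it is jointly continuous in $x$ and $\kappa$. The order parameter has the standing-wave form

$$F(x)=|W(x)|\sin\theta(x),\qquad\theta'>0\ \text{ on }(0,\pi),\qquad\theta(0),\theta(\pi)\in\pi\mathbb Z .\tag{13}$$

Its interior zeros are simple. Their number is $[\theta(\pi)-\theta(0)]/\pi-1$, which by continuity does not depend on $\kappa$.

We evaluate this number as $\kappa\to0$. By (ii), the normalized $F$ tends in $L^2$ to a nonzero multiple of $\sin x\,\sin(P+1)x$. By Eq. (9), $F$ is an exponential polynomial whose frequencies are signed sums of $1,\dots,P$ and the square roots of the zeros of $p$. It thus solves a monic linear differential equation of fixed order, whose constant coefficients converge as $\kappa\to0$.

The fundamental solutions of this equation converge, and their Gram matrix has a nonsingular limit. Hence $F$ converges locally uniformly in the complex $x$ plane. The limit has $P$ simple interior zeros and a double zero at each wall. Since $F$ itself vanishes to second order at both walls, Hurwitz's theorem leaves exactly $P$ interior zeros. This completes the proof.

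## Other systems

We first add down-spin atoms, taking closed shells for both species on the ring. At $\kappa=0$,

$$F\propto\sin(N_\uparrow x)\sin(N_\downarrow x),\qquad C\propto\frac{\sin(N_\uparrow x/2)\sin(N_\downarrow x/2)}{\sin^2(x/2)} .$$

Each has $N_\uparrow+N_\downarrow-2\gcd(N_\uparrow,N_\downarrow)$ sign changes, and by (ii) at least this many survive at small $\kappa$. This exceeds $N_\uparrow-N_\downarrow$ unless $N_\downarrow$ divides $N_\uparrow$. In these geometries, $N_\downarrow=1$ is therefore the only minority population for which the rule holds at every imbalance and every coupling.

Finally we consider the central example of Ref. [3], two up-spin atoms and one down-spin atom in a three-dimensional trap $\sum_\nu\omega_\nu^2x_\nu^2$. We follow the p-wave branch, defined as the lowest state that is odd along one trap axis, labeled $\parallel$, with the center of mass in its ground state. This derivation takes the standard zero-range integral equation [16] as its starting point. The results above do not depend on it.

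Let atom 3 have down spin, and put $\boldsymbol\rho=(\mathbf r_1-\mathbf r_3)/\sqrt2$ and $\boldsymbol\eta=\sqrt{2/3}\,[\mathbf r_2-(\mathbf r_1+\mathbf r_3)/2]$. The internal wave function is $(1-\mathcal P_{12})G_E[\delta(\boldsymbol\rho)\chi(\boldsymbol\eta)]$, where $G_E$ is the oscillator resolvent and $\mathcal P_{12}$ exchanges the up-spin atoms. Its regular part at $\boldsymbol\rho=0$ defines $T_E\chi$. For scattering length $a_s$, the contact condition is $T_E\chi=-\chi/(2\sqrt2\pi a_s)$.

The self-adjoint operator $T_E$ increases with $E$, and for equal masses it tends to $-\infty$ as $E\to-\infty$. On odd functions its top eigenvalue diverges at the lowest odd noninteracting level. For every $a_s$, the p-wave branch therefore belongs to the top eigenvalue.

The exchanged contact configuration is $(\boldsymbol\rho,\boldsymbol\eta)=(\sqrt3\boldsymbol\eta'/2,-\boldsymbol\eta'/2)$. By Mehler's formula, the off-diagonal kernel of $T_E$ is an imaginary-time integral of positive even factors times

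$$\exp\Big(\sum_\nu b_\nu\eta_\nu\eta_\nu'\Big)-\exp\Big(-\tfrac12\sum_\nu b_\nu\eta_\nu\eta_\nu'\Big),\qquad b_\nu>0 .$$

On odd functions the two terms become positive multiples of $\sinh(b_\parallel\eta_\parallel\eta_\parallel')$ and $\sinh(b_\parallel\eta_\parallel\eta_\parallel'/2)$. Both are positive on the half-space $\eta_\parallel,\eta_\parallel'>0$. If $\chi$ changed sign there, replacing it by $|\chi|$ would raise $\langle\chi,T_E\chi\rangle$. So $\chi$ has one sign on that half-space.

Restoring the center of mass and projecting the remaining atom onto its ground orbital gives

$$F(\mathbf x)\propto e^{-2\sum_\nu\omega_\nu x_\nu^2}\int d^3\eta\;\chi(\boldsymbol\eta)\,e^{-\sum_\nu\omega_\nu(\eta_\nu^2+\sqrt6\,x_\nu\eta_\nu)} .$$

Folding the integral onto $\eta_\parallel>0$ leaves a weight of one sign times $\sinh(\sqrt6\,\omega_\parallel x_\parallel\eta_\parallel)$. The plane $x_\parallel=0$ is therefore the only node, at every scattering length and trap anisotropy.

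## Experimental signature

The ideal gas with one down-spin atom also has $P$ nodes, so the count alone does not reveal the attraction. The ring solution supplies a quantity that does. Suppose that removing a pair leaves the Fermi sea with a single hole at $q_0$, so that the pair carries momentum $q_0$. By Eq. (5), the magnitude of this amplitude is proportional to

$$\frac{|p(q_0)|}{\prod_{|q|\le P/2,\ q\ne q_0}|q_0-q|}\ \propto\ \prod_{q>P/2}\frac{1-q_0^2/q^2}{1-q_0^2/k_q^2},$$

with $q\in\Gamma$. The second form follows from the product expansions of $b(k)$ and $\sin\pi(k-P/2)$, whose ratio has residue $\kappa/\pi$ at every $q_0$.

For the ideal gas this amplitude is independent of $q_0$. For any attraction $k_q<q$, so every factor increases with $|q_0|$. The single-hole amplitude is therefore largest exactly at the Larkin-Ovchinnikov momenta $q_0=\pm P/2=\pm(k_{F\uparrow}-k_{F\downarrow})$.

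## Discussion

The rule of one node per excess atom, proposed in Ref. [3] from calculations on a few small systems, is exact for one down-spin atom on a ring or in a box. It holds for any number of up-spin atoms, from the weakly attractive polaron to the tightly bound molecule. Equations (8) and (13) give more than the count: the ring correlator is log-concave in magnitude between its nodes, and the box order parameter is a standing wave with a strictly increasing phase.

Both proofs rely on integrability, and we have not established the count in a harmonic trap beyond three atoms. For several down-spin atoms equality generally fails, and it remains open whether $N_\uparrow-N_\downarrow$ is a lower bound at all couplings.

## References

[1] A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965); P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964).

[2] K. Machida and H. Nakanishi, Phys. Rev. B **30**, 122 (1984).

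[3] P. O. Bugnion, J. A. Lofthouse, and G. J. Conduit, arXiv:1305.3717.

[4] K. R. Patton and D. E. Sheehy, arXiv:2003.11659.

[5] S. K. Baur, J. Shumway, and E. J. Mueller, arXiv:0902.4653.

[6] M. Casula, D. M. Ceperley, and E. J. Mueller, arXiv:0806.1747; D. Pęcak and T. Sowiński, arXiv:1911.04187; J. Dobrzyniecki and T. Busch, arXiv:2604.24068.

[7] K. Yang, Phys. Rev. B **63**, 140511 (2001); J. Y. Lee and X. W. Guan, arXiv:1105.3775; H.-Y. Cui *et al.*, arXiv:2603.13958.

[8] J. B. McGuire, J. Math. Phys. **6**, 432 (1965); **7**, 123 (1966).

[9] D. M. Edwards, Prog. Theor. Phys. Suppl. **101**, 453 (1990); H. Castella and X. Zotos, Phys. Rev. B **47**, 16186 (1993); C. Recher and H. Kohler, J. Stat. Phys. **147**, 542 (2012).

[10] R. Mao, X. W. Guan, and B. Wu, arXiv:1611.01073; O. Gamayun, O. Lychkovskiy, and M. B. Zvonarev, arXiv:1909.07358; G. Orso, arXiv:2604.12475.

[11] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

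[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. VII, §4.

[13] F. Woynarovich, Phys. Lett. A **108**, 401 (1985); N. Oelkers, M. T. Batchelor, M. Bortz, and X. W. Guan, J. Phys. A **39**, 1073 (2006).

[14] For this classical identity see K. Kajiwara, M. Mazzocco, and Y. Ohta, arXiv:nlin/0701029.

[15] S. Karlin and G. Szegő, J. Analyse Math. **8**, 1 (1960).

[16] D. S. Petrov, Phys. Rev. A **67**, 010703 (2003); J. P. Kestner and L.-M. Duan, Phys. Rev. A **76**, 033611 (2007). For stability at equal masses see M. Correggi *et al.*, Rev. Math. Phys. **24**, 1250017 (2012).
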